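\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand\A{\mathcal{A}}
\newcommand\C{\mathcal{C}}
\newcommand\E{\mathcal{E}}
\newcommand\F{\mathcal{F}}
\newcommand\K{\mathcal{K}}
\newcommand\M{\mathcal{M}}
\newcommand\eps{\varepsilon}
\newcommand\re{\mathop{\mathrm{Re}}}

\begin{document}
\title{The Basic Elliptic Equations in a Polygon:\\ When a Closed Form Exists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lam\'e's work on the equilateral triangle was continued by Shanin, who solved
the inhomogeneous Robin problem, and by Dassios and Fokas, who treated
Poincar\'e problems whose six coefficients obey certain algebraic relations.

Here we determine exactly how far such formulae extend. We consider the Laplace,
Helmholtz and modified Helmholtz equations in an arbitrary polygon, with a
Dirichlet or a Poincar\'e condition on each side. We prove that the generalized
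Dirichlet to Neumann map has a closed form of Fourier type if and only if every
angle is of the form $\pi/N$ and two explicit equations hold at every vertex.
For the equilateral triangle these are the relations of Dassios and Fokas, which
are therefore necessary as well as sufficient.

When the equations hold, we obtain the solution as a uniformly convergent series
of plane waves, up to a finite linear system. The series determines the corner
values, and the Poincar\'e data need not be compatible at the corners.
\end{abstract}

\section{Introduction}

The known and the unknown boundary values of an elliptic problem in a polygon
are coupled by the global relation of Fokas [5]. As a rule this relation leads
to a matrix Riemann--Hilbert problem. Occasionally the unknown transforms can be
eliminated, and the answer is an explicit series or integral. For which polygons
and which boundary conditions does such an answer exist?

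For the Poincar\'e problem in the equilateral triangle, Dassios and Fokas [3]
gave sufficient conditions on the coefficients. Their derivation is formal, and
they complete it for one example in which the corner values of the solution drop
out. They do not decide whether the conditions can be relaxed. The present work
answers the question for all polygons.

\subsection{Notations and Useful Identities}

(i) $D$ is a simple polygon in the plane of $z=x+iy$, with no angle equal to
$\pi$. Its vertices are $z_1,\dots,z_J$ in counterclockwise order, and its sides
are $S_j=(z_j,z_{j+1})$. On a side, $\partial_s$ is the counterclockwise
tangential derivative and $\partial_n$ is the outward normal derivative. The
reflection in the line of $S_j$ is $\sigma_j$.

(ii) When we study a single vertex we place it at the origin of polar
coordinates $(r,\varphi)$. The side which begins there lies on $\varphi=0$ and
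has the label $+$. The side which ends there lies on $\varphi=\theta$ and has
the label $-$.

(iii) For a fixed real $\lambda$, the monic polynomial $C_N$ is defined by
$C_N(k+k')=k^N+k'^N$ whenever $kk'=\lambda$. Thus $C_2(x)=x^2-2\lambda$ and
$C_3(x)=x^3-3\lambda x$. If $XY=\lambda$ and $\omega=e^{2\pi i/N}$, then
\[
\prod_{m=0}^{N-1}(\gamma+\omega^mX+\omega^{-m}Y)
=C_N(\gamma)+(-1)^{N-1}(X^N+Y^N), \tag{1.1}
\]
because both sides are monic in $\gamma$ and have the same zeros.

\subsection{Formulation of the Problem}

We study the equation
\[
q_{xx}+q_{yy}-4\lambda q=0\quad\text{in }D, \tag{1.2}
\]
with the boundary conditions
\[
B_jq\equiv\sin\beta_j\,\partial_nq+\cos\beta_j\,\partial_sq+\gamma_jq=f_j
\quad\text{on }S_j . \tag{1.3}
\]
The constants $\beta_j,\gamma_j$ are real, and after a change of sign we may
take $0\le\beta_j<\pi$. The data $f_j\in H^1(S_j)$ need not match at the
vertices. A \emph{solution} is continuous on $\bar D$ and of class $H^2$ away
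from the vertices.

We call a vertex \emph{free} if $\beta_->\beta_+$. As Section 2 shows, one more
number must be given at each such vertex:
\[
q(z_j)=c_j\quad\text{at every free vertex }z_j. \tag{1.4}
\]
The problem (1.2)--(1.4) is \emph{well posed} if $f=0$ and $c=0$ imply $q=0$.
It is then uniquely solvable for all data. It is well posed whenever
$\lambda>0$ and all $\gamma_j\ge0$ (Proposition 2.1).

When $\beta_j=0$ we always take $\gamma_j=1$ and call $S_j$ a \emph{Dirichlet
side}. Indeed, the first vertex of a maximal chain of such sides is free, unless
the chain is all of $\partial D$. Hence continuous Dirichlet conditions $q=h_j$
are equivalent to (1.3) with $f_j=h_j'+h_j$, together with (1.4) at that vertex.

\subsection{Closed Forms}

Let $S$ be a side and let $h\in C_c^\infty(S)$. Let $q_h$ be the solution with
$f=h$ on $S$ and with all other data zero, and put $Kh=q_h|_S$. If $S$ is a
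Dirichlet side, we prescribe instead $q_h=h$ on $S$ and put
$Kh=\partial_nq_h|_S$. Thus $K$ is a diagonal block of the generalized Dirichlet
to Neumann map. Let $K(s,s')$ be its distribution kernel.

The formulae of [3] express this kernel through series and integrals of
exponentials $e^{as+bs'}$, in which $a$ and $b$ are rational functions of one
spectral variable. Hence $(a,b)$ lies on an algebraic curve $P(a,b)=0$. Unknown
corner values contribute terms of finite rank. We therefore say that $K$ has a
\emph{closed form} if
\[
K(s,s')=K_0(s,s')+\sum_{i=1}^da_i(s)b_i(s'),\qquad
P(\partial_s,\partial_{s'})K_0=0\ \text{ for }s\ne s', \tag{1.5}
\]
for some nonzero polynomial $P$, some $a_i\in L^1(S)$ and some distributions
$b_i$. This class is wide. It contains every finite sum of series and contour
integrals of $e^{as+bs'}$ over algebraic curves which converge as distributions,
whatever the amplitudes and the contours. It also allows finitely many
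undetermined constants.

We call a vertex \emph{non-diffracting} if $\theta=\pi/N$ for an integer $N$ and
\[
\sin N(\beta_+-\beta_-)=0,\qquad
C_N(\gamma_+)\sin N\beta_-+(-1)^NC_N(\gamma_-)\sin N\beta_+=0. \tag{1.6}
\]
Otherwise we call it \emph{diffracting}.

\paragraph{Theorem.}
\emph{Let the problem (1.2)--(1.4) be well posed. Then $K$ has a closed form on
every side if and only if every vertex is non-diffracting. More precisely:}

\emph{(a) If every vertex is non-diffracting, then $D$ is a rectangle or a
triangle with angles $(\frac\pi3,\frac\pi3,\frac\pi3)$,
$(\frac\pi2,\frac\pi4,\frac\pi4)$ or $(\frac\pi2,\frac\pi3,\frac\pi6)$. For all
data the solution is
\[
q=p+\K(f-Bp).
\]
Here $\K$ is the sum over the sides of the explicit series (4.5), which converge
absolutely and uniformly on $\bar D$, and $p$ is a finite sum of plane waves
found from the finite linear system (4.8).}

\emph{(b) If a vertex is diffracting, then $K$ has a closed form on neither of
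the two sides which meet there.}

\medskip
For the equilateral triangle, (1.6) holds at all three vertices exactly when the
$\beta_j$ differ by multiples of $\pi/3$ and
\[
\text{either }\ \sin3\beta_1=0,\quad\text{or }\
\frac{\gamma_j^3-3\lambda\gamma_j}{\sin3\beta_j}\ \text{ is independent of }j.
\tag{1.7}
\]
These are the conditions (1.12) of [3], with Dirichlet sides now admitted. If
(1.6) holds at two of the vertices, it holds at the third. So when these
conditions fail, there is no closed form on any side. This is the case for every
mixed Dirichlet--Neumann problem, and for the Robin problem unless the three
numbers $\gamma_j^3-3\lambda\gamma_j$ coincide. On the other hand, Dirichlet
sides may be combined with sides on which $\beta_j=\pi/3$ or $2\pi/3$, with
arbitrary $\gamma_j$.

\subsection{Organization of the Paper}

Section 2 treats the corner terms and well-posedness. Section 3 explains the
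algebraic meaning of (1.6). Part (a) of the Theorem is Proposition 4.1, and part
(b) is Proposition 5.1. Section 6 discusses related work and the scope of the
results.

\section{The Corner Terms}

At a vertex, the principal parts of $B_\pm$ are the derivatives along
\[
\nu_+=e^{-i\beta_+},\qquad \nu_-=-e^{i(\theta-\beta_-)}. \tag{2.1}
\]
The \emph{model problem} is $\Delta u=0$ in the sector, with
$\partial_{\nu_\pm}u=0$ on its sides. Its characteristic equation is
$\rho\sin(\rho\theta+\beta_+-\beta_-)=0$. The roots, called \emph{exponents},
are
\[
0\quad\text{and}\quad\rho=\alpha+\frac{m\pi}{\theta}\ \ (m\in\mathbb Z),
\qquad\text{where }\alpha=\frac{\beta_--\beta_+}{\theta}. \tag{2.2}
\]
The corresponding solutions are $1$ and $r^\rho\sin(\rho\varphi+\beta_+)$. The
exponents are simple, except that $0$ is double when $\alpha=0$. In that case
the second solution is $-\sin\beta_+\log r-\varphi\cos\beta_+$. Note that
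$|\alpha|<\pi/\theta$, and that the vertex is free exactly when $\alpha>0$.

Let $V^m_\delta$ be the space with norm
$\sum_{|a|\le m}\|r^{|a|-\delta-1}\partial^aq\|_{L^2(D)}$. Here $r$ is the
distance to the vertices, and $\delta$ may vary from vertex to vertex. Let
$Y_\delta$ be the product of the trace spaces of $V^1_{\delta-1}$ on the sides.
Data vanishing near the vertices are dense in $Y_\delta$, and $H^1$ data belong
to $Y_\delta$ if $\delta<1$. Put $\A q=(\Delta q-4\lambda q,Bq)$. The conditions
(1.3) are elliptic, also for $\beta_j=0$. We use the following results of
Kondrat'ev's theory ([10], [11, Ch.~6]).

\medskip
(K1) If $\delta$ is not an exponent at any vertex, then
$\A:V^2_\delta\to V^0_{\delta-2}\times Y_\delta$ is Fredholm. When $\delta$ is
lowered through an exponent, the index rises by its multiplicity. Suppose that
$\delta'\in(\delta-1,\delta)$ is not an exponent either, that
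$q\in V^2_{\delta'}$, and that $\A q\in V^0_{\delta-2}\times Y_\delta$. Then
near each vertex $q$ is an element of $V^2_\delta$ plus model solutions with
exponents in $(\delta',\delta)$.

(K2) Call a finite sum $r^\rho\sum_i\Phi_i(\varphi)\log^ir$, with smooth
$\Phi_i$, a \emph{block} of degree $\rho$. If the data vanish near a vertex, a
solution has there an asymptotic expansion in blocks of increasing real degrees,
which may be differentiated term by term. The inhomogeneous model problem, also
with Dirichlet conditions, has a solution which is a block of degree $\rho$
whenever its right hand sides are blocks of the corresponding degrees.

\medskip
Fix $\delta\in(0,1)$ smaller than all positive exponents. Let $X$ be the sum of
$V^2_\delta$ and the span of $J$ cut-off functions, each equal to $1$ near one
vertex. Then $X\subset C(\bar D)$. Conversely, let $q$ be a solution with
$f\in Y_\delta$. Local elliptic estimates on dyadic annuli give
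$q\in V^2_{-\eps}$ for small $\eps>0$. Then (K1) and continuity give $q\in X$.

We next compute the index. For the Neumann problem for the Laplace equation, the
variational theory and (K1) give index $0$ on $X$, hence index $-J$ on
$V^2_\delta$. Move each $\beta_j$ linearly from $\pi/2$ to its given value, and
keep the weight at each vertex in the middle of the interval
$(\max(0,\alpha),\alpha+\pi/\theta)$. This interval contains no exponent, so the
index remains $-J$. The terms with $\lambda$ and $\gamma_j$ are compact.
Lowering the weights to $\delta$ adds $1$ for each free vertex, and passing to
$X$ adds $J$. So the index of $\A$ on $X$ is the number of free vertices, and
the conditions (1.4) reduce it to $0$.

Finally, let $\lambda>0$ and $\gamma_j\ge0$, and let $q$ be a real solution with
zero data. It vanishes on the closed Dirichlet sides. Suppose that its maximum
is positive. By (1.2) and Hopf's lemma, the maximum is attained only at
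vertices, and at such a vertex $\alpha\le0$ and $\beta_\pm>0$. Let $u$ be the
model solution $r^\alpha\sin(\alpha\varphi+\beta_+)$, or the logarithmic one if
$\alpha=0$. It tends to $+\infty$ at the vertex. In a small sector where $q>0$,
the function $q-\eps u$ is strictly subharmonic and
$\partial_{\nu_\pm}(q-\eps u)\le0$. By Hopf's lemma its maximum lies on the arc
of the sector. Letting $\eps\to0$, we find that $q$ attains its maximum on the
arc, which is a contradiction. The same applies to $-q$. We have shown:

\paragraph{Proposition 2.1.}
\emph{If (1.2)--(1.4) is well posed, then for all $f\in Y_\delta$ and all $c$ it
has exactly one solution. This solution lies in $X$, and
\[
\max|q|\le C(\|f\|_{Y_\delta}+|c|). \tag{2.3}
\]
If all $\gamma_j\ge0$, the problem is well posed for every $\lambda>0$, and
hence, by the analytic Fredholm theorem, for all real $\lambda$ outside a
discrete set.}

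\section{The Reflection of Plane Waves}

A \emph{plane wave} is a multiple of $e^{\xi\cdot x}=e^{kz+k'\bar z}$, where
$\xi$ lies on the curve
$\C=\{\xi\in\mathbb C^2:\xi\cdot\xi=4\lambda\}=\{kk'=\lambda\}$. Isometries act
on $\xi$ through their linear parts. The operator $B_j$ multiplies a plane wave
by
\[
H_j(\xi)=\nu_jk+\bar\nu_jk'+\gamma_j ,
\]
where $\nu_j$ is the unit direction of differentiation in (1.3). For large
$\xi\in\C$, $|H_j(\xi)|$ is comparable to $|\xi|$. If $\phi$ is a plane wave
with vector $\xi$, we define the reflected wave by
\[
R_j\phi=-\frac{H_j(\xi)}{H_j(\sigma_j\xi)}\,\phi\circ\sigma_j .
\]
Then
\[
R_j^2=1,\qquad B_j(\phi+R_j\phi)=0\ \text{ on }S_j. \tag{3.1}
\]

Consider a vertex with $\theta=\pi/N$. The reflections $\sigma_\pm$ generate a
dihedral group, whose rotations are $(k,k')\mapsto(\omega^mk,\omega^{-m}k')$.
Let $Q_\pm(k,k')$ be the product of $H_\pm$ over these $N$ rotations of $\xi$.
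The product over the $N$ reflections of $\xi$ is then $Q_\pm(k',k)$. By (1.1),
\[
Q_\pm(k,k')=C_N(\gamma_\pm)+(-1)^{N-1}(\nu_\pm^Nk^N+\bar\nu_\pm^Nk'^N).
\]
Inserting (2.1) and multiplying out, we find
\begin{multline*}
Q_+(k,k')Q_-(k',k)-Q_+(k',k)Q_-(k,k')\\
=2i(k^N-k'^N)\bigl\{(-1)^N(k^N+k'^N)\sin N(\beta_+-\beta_-)\\
+C_N(\gamma_+)\sin N\beta_-+(-1)^NC_N(\gamma_-)\sin N\beta_+\bigr\}.
\end{multline*}
Thus (1.6) is equivalent to the identity
\[
\frac{Q_+(k,k')}{Q_+(k',k)}=\frac{Q_-(k,k')}{Q_-(k',k)}\quad\text{on }\C.
\tag{3.2}
\]
The operator $(R_-R_+)^N$ multiplies $\phi$ by the quotient of the two sides of
(3.2). So (1.6) says that $(R_-R_+)^N=1$.

Now suppose that (1.6) fails. Let $u$ be a polynomial of degree at most $M$ such
that, as $r\to0$,
\[
(\Delta-4\lambda)u=o(r^{M-2}),\qquad B_\pm u=o(r^{M-1})\ \text{ on }S_\pm .
\tag{3.3}
\]
It is determined by the functional
$a\mapsto a(\partial_z,\partial_{\bar z})u(0)$ on polynomials $a(k,k')$ of
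degree at most $M$. This functional vanishes on the multiples of $kk'-\lambda$,
which leaves $2M+1$ dimensions. It also vanishes on the $2M$ polynomials
$H_\pm\mu_\pm^i$, $0\le i<M$, where $\mu_\pm$ is the symbol of $\partial_s$ on
$S_\pm$.

These $2M$ polynomials are linearly independent on $\C$. Indeed, a relation
among them would give a function $G=H_+a_+(\mu_+)=H_-a_-(\mu_-)$ with only
finitely many zeros on $\C$. Since $\sigma_\pm$ fixes $\mu_\pm$,
\[
\frac{G(\xi)}{G(\sigma_\pm\xi)}=\frac{H_\pm(\xi)}{H_\pm(\sigma_\pm\xi)} .
\]
Take the product over the $N$ rotations of $\xi$. The left hand side becomes the
same for both signs. This gives (3.2), contrary to our assumption. Hence:

\paragraph{Proposition 3.1.}
\emph{Let $\theta=\pi/N$. If (1.6) holds, then $(R_-R_+)^N=1$. If (1.6) fails,
then for every $M$ the polynomials of degree at most $M$ which satisfy (3.3)
form a space of dimension at most one.}

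\section{Solutions via Infinite Series}

In this section the problem is well posed and every vertex is non-diffracting.
The angles $\pi/N_j$ satisfy $\sum(1-1/N_j)=2$, so $D$ is one of the four
polygons in the Theorem. All exponents are integers, and we take $\delta=3/4$.

The group $W$ generated by the $\sigma_j$ contains a lattice of translations,
and it permutes simply transitively the tiles $wD$ of a tiling of the plane. Its
defining relations are $\sigma_j^2=1$ and $(\sigma_-\sigma_+)^N=1$ at each
vertex [9, Ch.~4]. By (3.1) and Proposition 3.1, the $R_j$ satisfy the same
relations. Therefore
\[
\phi^w=R_{j_m}\cdots R_{j_1}\phi=c_w(\xi)\,\phi\circ w,\qquad
w=\sigma_{j_1}\cdots\sigma_{j_m}, \tag{4.1}
\]
depends only on $w$, and $(\phi^w)^{w'}=\phi^{ww'}$. The rational function $c_w$
is a product of factors $-H_j(\eta)/H_j(\sigma_j\eta)$, with $\eta$ in the
finite orbit $W\xi$. It is bounded above and below for large $\xi$. For a
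translation $t\in W$ we have $\phi^t=\Lambda_t(\xi)\phi$, where
$\Lambda_t(\xi)=c_t(\xi)e^{\xi\cdot t}$.

\subsection{Solutions with Exponential Data}

Fix a side $S$, with symbol $H$ and reflection $\sigma$. Choose coordinates
$(s,n)$ in which $S=\{0<s<\ell,\ n=0\}$ and $D\subset\{n<0\}$. Write
$\xi=(\mu,\kappa)$ and $\phi=e^{\mu s+\kappa n}$, where
$\mu^2+\kappa^2=4\lambda$. The line $\Gamma=\{n=0\}$ is a union of edges of
tiles.

If $wS_j\subset\Gamma$, then for $x\in S_j$
\[
B_j\phi^w(x)=H(\xi)\,g_w\,e^{\mu s(wx)},\qquad
g_w=\frac{c_w(\xi)H_j(w^{-1}\xi)}{H(\xi)} . \tag{4.2}
\]
The key fact is that \emph{$g_w$ is a rational function of $\mu$ alone}. Indeed,
$w\sigma_j=\sigma w$, so $R_j\phi^w=(\phi^\sigma)^w$. Also
$\phi^\sigma=-H(\xi)H(\sigma\xi)^{-1}e^{\mu s-\kappa n}$. Hence (3.1), applied
to $\phi^w$, gives $g_w(\xi)=g_w(\sigma\xi)$, so that $g_w$ is even in $\kappa$.
Moreover $g_w(\mu)$ has a finite nonzero limit at infinity.

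Choose a translation $t\in W$ along $\Gamma$, by a distance $\tau>0$. One exists
because $t_0\sigma t_0\sigma$ is parallel to $\Gamma$ for every translation
$t_0$. Choose also a translation $u\in W$ with negative $n$-component. The strip
between $\Gamma$ and $u\Gamma$ is a union of tiles. Let $\F\subset W$ be a set
of representatives of these tiles modulo $t$, chosen so that their edges on
$\Gamma$ fill $0\le s\le\tau$. The first of these edges is $S$, with $w=1$ and
$g_1=1$. Put
\[
\E_j=\{w\in\F:wS_j\subset\Gamma\},\qquad
\Lambda(\mu)=\Lambda_t(\xi)=g_t(\mu)e^{\tau\mu}.
\]

For a zero $\mu$ of $\Lambda-1$, choose $\kappa=\sqrt{4\lambda-\mu^2}$ with
$\re\kappa\ge0$. Call the zero \emph{ordinary} if it is simple, if no $H_j$
vanishes on $W\xi$, and if $\Lambda_u(\xi)\ne1$. By Rouch\'e's theorem the large
zeros are simple and have the form
\[
\mu_m=\frac{2\pi im-\log g_t(\infty)}{\tau}+O(1/m),\qquad m\in\mathbb Z .
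\]
At these zeros $\kappa=2\pi|m|/\tau+O(1)$, $\Lambda'\to\tau$ and
$\Lambda_u\to0$. So all but finitely many zeros are ordinary. For an ordinary
zero define
\[
\Psi_\mu=\frac{1}{H(\xi)\,(1-\Lambda_u(\xi))}\sum_{w\in\F}\phi^w . \tag{4.3}
\]
This function solves (1.2), and we claim that
\[
B_j\Psi_\mu(x)=\sum_{w\in\E_j}g_w(\mu)\,e^{\mu s(wx)},\qquad x\in S_j. \tag{4.4}
\]
Since $\Lambda(\mu)=1$, we have $\phi^{tw}=\phi^w$. If the edge $wS_j$ is
interior to the strip, the contributions of $w$ and $w\sigma_j$ cancel by (3.1).
If $wS_j\subset u\Gamma$, then $w\sigma_j=uw'$ modulo $t$ with $w'\in\E_j$, and
each $w'\in\E_j$ occurs once. In this case (3.1) gives
$B_j\phi^w=-\Lambda_uB_j\phi^{w'}$. The remaining terms are those of $\E_j$
itself, and (4.4) follows from (4.2).

\subsection{Solutions with General Data}

For $f\in L^2(S)$ put $\hat f(\mu)=\int_0^\ell e^{-\mu s}f(s)\,ds$, and define
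\[
\K_Sf=\sum_{\mu\ \text{ordinary}}\frac{\hat f(\mu)}{\Lambda'(\mu)}\,\Psi_\mu .
\tag{4.5}
\]
The tiles of $\F$ lie in $n\le0$ and $\re\mu_m$ is bounded, so
$\Psi_{\mu_m}=O(1/|m|)$ uniformly on $\bar D$. Bessel's inequality and the form
of $\mu_m$ give $\sum|\hat f(\mu)|^2\le C\|f\|^2_{L^2}$. Hence (4.5) converges
absolutely and uniformly, and $\K_S:L^2(S)\to C(\bar D)$ is bounded. If
$f\in C_c^\infty(S)$, the series converges with all derivatives.

Define boundary data $\Pi_Sf$ by
\[
\Pi_Sf(x)=\sum_{w\in\E_j}\ {\sum_\mu}'\ \mathop{\mathrm{Res}}_\mu\,
\frac{\hat f(\mu)\,g_w(\mu)\,e^{\mu s(wx)}}{\Lambda(\mu)-1},
\qquad x\in S_j. \tag{4.6}
\]
The inner sum runs over the poles which are not ordinary zeros. There are
finitely many of them, so $\Pi_S$ has finite rank. We claim that
\[
B\,\K_Sf=f-\Pi_Sf, \tag{4.7}
\]
where $f$ is extended by zero to the other sides.

First let $f\in C_c^\infty(S)$. By (4.4), $B\K_Sf+\Pi_Sf$ is given by (4.6) with
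the inner sum taken over \emph{all} poles. We evaluate this sum by integrating
over large circles which stay at a fixed distance from the $\mu_m$. On these
circles $|\Lambda-1|\ge c\max(1,e^{\tau\re\mu})$. Write $s=s(wx)$.

If $w\ne1$, then $\ell<s<\tau$, so $0<s-s'<\tau$ for all $s'\in S$. Two
integrations by parts in $\hat f$ show that the integrand is $O(\mu^{-2})$. The
sum of the residues is therefore $0$.

If $w=1$, then $0<s<\ell$. Adding the entire function
$\int_s^\ell f(s')e^{\mu(s-s')}ds'$ turns the integrand into
\[
G[f]=\frac1{\Lambda-1}\Bigl(\int_0^s+\Lambda\int_s^\ell\Bigr)
f(s')e^{\mu(s-s')}\,ds' ,
\]
which is bounded on the circles. Integration by parts gives
$G[f]=(f(s)+G[f'])/\mu$, and so $G[f]=f(s)/\mu+O(\mu^{-2})$. The sum of the
residues is $f(s)$. This proves (4.7) for $f\in C_c^\infty(S)$.

Thus $\K_Sf$ is the solution with the data $f-\Pi_Sf$ and with its own values at
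the free vertices. Since $Y_{3/4}\subset L^2$, density and (2.3) extend this
statement to all $f\in Y_{3/4}$.

\subsection{The Finite Linear System}

Let $\K$ and $\Pi$ be the sums of $\K_S$ and $\Pi_S$ over the sides. Suppose
that a finite sum $p$ of plane waves satisfies
\[
\Pi(f-Bp)=0,\qquad
p(z_j)+\K(f-Bp)(z_j)=c_j\ \text{ at the free vertices}. \tag{4.8}
\]
By (4.7), $p+\K(f-Bp)$ is then the solution of (1.2)--(1.4). It remains to show
that such a $p$ exists.

Let $q$ be the solution. The system (4.8) reads $\M p=\M q$, where
\[
\M q=\bigl(\Pi Bq,\ (q-\K Bq)|_{\text{free vertices}}\bigr)
\]
takes values in a finite dimensional space. H\"older's inequality gives
$X\subset W^{2,4/3}(D)$. The map $\M$ is continuous on $W^{2,4/3}(D)$, because
this space embeds in $C(\bar D)$ and its gradients have traces in
$L^2(\partial D)$.

We show that $q$ is a limit of sums of plane waves in this space. Place the
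origin in $D$ and let $q_\vartheta(x)=q(\vartheta x)$. As $\vartheta\uparrow1$,
$q_\vartheta\to q$ in $W^{2,4/3}(D)$. The function
$(\Delta-4\lambda)q_\vartheta=4\lambda(\vartheta^2-1)q_\vartheta$ tends to zero
uniformly on $D/\vartheta$, so its volume potential tends to zero in $H^2(D)$.
Subtracting this potential from $q_\vartheta$ gives a solution of (1.2) in the
convex open set $D/\vartheta\supset\bar D$. By Malgrange's theorem
[8, \S7.3], in a convex open set the exponential solutions of a constant
coefficient equation whose symbol has no repeated factor span a
$C^\infty$-dense set of solutions. This gives the approximation.

The image under $\M$ of the span of the plane waves is finite dimensional, hence
closed, and so it contains $\M q$. Thus (4.8) is solvable. We may take $p$ in
the span of finitely many plane waves which do not depend on the data, and let
it depend linearly on $\M q$.

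In particular, $q_h$ differs from the series (4.5) by an operator of finite rank
with values in $X$. The kernel which this series contributes to $K$ is a sum of
terms $\mathrm{const}\cdot e^{as-\mu s'}$, where $a$ is the $s$-component of a
vector in $W\xi$. Let $N_0$ be the largest $N_j$, and take $S$ on the real axis.
The function $C_{N_0}(k+k')=k^{N_0}+k'^{N_0}$ is $W$-invariant, so
$C_{N_0}(a)=C_{N_0}(\mu)$. We have proved the following.

\paragraph{Proposition 4.1.}
\emph{Let the problem be well posed and let every vertex be non-diffracting.
Then (4.8) is solvable, and
\[
q=p+\K(f-Bp)\quad\text{on }\bar D. \tag{4.9}
\]
On every side, (1.5) holds with
$P=C_{N_0}(\partial_s)-C_{N_0}(-\partial_{s'})$.}

\medskip
Since (4.9) holds on $\bar D$, the unknown corner values are obtained by
substitution.

\paragraph{Example 1.}
Let $D$ be equilateral and let $S=S_1$. We may take
$t=(\sigma_2\sigma_1\sigma_3)^2$, $\tau=3\ell$ and
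$u=\sigma_2\sigma_1\sigma_3\sigma_1$. The set $\F$ consists of the initial
segments of the word $t$ of lengths $0,\dots,5$. Multiplying the six reflection
factors in pairs gives
\[
\Lambda(\mu)=e^{3\ell\mu}\prod_{j=1}^3
\frac{n_j(\beta_j-2\pi/3)}{n_j(\beta_j+2\pi/3)},\qquad
n_j(\psi)=\mu^2+2\gamma_j\mu\cos\psi+\gamma_j^2-4\lambda\sin^2\psi .
\]

\paragraph{Example 2.}
In Example 1 take $\lambda>0$, $\beta_j=\pi/2$, $\gamma_1=\sqrt{3\lambda}$ and
$\gamma_2=\gamma_3=0$. This is the problem solved by integrals in
[3, Proposition 5.1]. Along $\Gamma$, in passing from an edge of type $1$ to
type $2$, from $2$ to $3$, and from $3$ to $1$, the function $g_w$ gains the
factors
\[
\frac{\mu+2\sqrt\lambda}{\mu-\sqrt\lambda},\qquad 1,\qquad
\frac{\mu+\sqrt\lambda}{\mu-2\sqrt\lambda}.
\]
For each choice of $S$, $\Lambda$ is $e^{3\ell\mu}$ times their product, so the
poles of $g_w$ cancel in (4.6). We have $|\Lambda|=1$ only on the imaginary
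axis, and there $\Lambda'/\Lambda>0$. So the zeros of $\Lambda-1$ are imaginary
and simple, and $\kappa\ge2\sqrt\lambda$ at each of them. The normal components
of the vectors in $W\xi$ are $\pm\kappa$ and $(\pm\kappa\pm\sqrt3\mu)/2$, so no
$H_j$ vanishes on $W\xi$. Finally,
\[
|\Lambda_u|=e^{-\sqrt3\ell\kappa/2}
\Bigl(\frac{\kappa-\gamma_1}{\kappa+\gamma_1}\Bigr)^{1/2}<1 .
\]
Thus $\Pi=0$. There are no free vertices, and the solution is the pure series
$q=\K f$.

\section{The Analysis of a Diffracting Vertex}

Let the problem be well posed, let the origin be a diffracting vertex, and let
$S$ be either side adjacent to it. In this section $s$ is the distance from the
vertex. We assume (1.5) and derive a contradiction. The idea is that (1.5)
forces many solutions to be smooth at the vertex, whereas data concentrated near
the vertex must excite its singularities.

\subsection{A Closed Form Implies Smoothness}

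For $h\in C_c^\infty(S)$ let $I_h=(0,\frac12\min\mathrm{supp}\,h)$. By (1.5)
there are constant coefficient differential operators $P_0,\dots,P_m$, with
$P_m\ne0$, such that for every $h$
\[
\sum_{i=0}^m\partial_s^i\,K_0P_ih=0\quad\text{on }I_h. \tag{5.1}
\]
We claim that $K_0P_m^\nu\psi\in W^{\nu,1}(I_\psi)$ for all
$\psi\in C_c^\infty(S)$ and all integers $\nu\ge0$. For $\nu=0$ this holds
because $K\psi$ and the $a_i$ are integrable. For the induction step, (5.1)
gives
\[
\partial_s^m\,K_0P_m^{\nu+1}\psi
=-\sum_{i<m}\partial_s^i\,K_0P_m^\nu(P_i\psi),
\]
and we integrate $m$ times.

Fix an integer $M\ge2$, to be chosen below, and put
\[
Z=\{P_m^{M+1}\psi:\psi\in C_c^\infty(S)\},\qquad
Z_0=\{h\in Z:\langle b_i,h\rangle=0,\ i=1,\dots,d\}.
\]
If $h\in Z_0$, then $Kh=K_0h$ is of class $C^M$ up to the vertex. By the
boundary condition, $q_h|_S$ is then of class $C^M$, and $\partial_nq_h|_S$ is
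of class $C^{M-1}$, up to the vertex.

Solving the Cauchy problem from $S$ recursively in powers of the normal
variable, we obtain a polynomial $u_h$ of degree at most $M$ with two
properties. First, $(\Delta-4\lambda)u_h$ has no terms of degree below $M-1$.
Second, the Cauchy data of $q_h-u_h$ on $S$ are $o(s^M)$ and $o(s^{M-1})$.

Consider the first nonzero block in the expansion (K2) of $q_h-u_h$. If its
degree were at most $M$, it would be harmonic with zero Cauchy data on a ray,
and so it would vanish. Therefore
\[
\partial^a(q_h-u_h)=o(r^{M-|a|}),\qquad |a|\le2,\quad h\in Z_0. \tag{5.2}
\]
In particular $u_h$ satisfies (3.3).

\subsection{The Singular Adjoint Solutions}

On the sides $S_\pm$ define
$B^*v=\sin\beta\,\partial_nv-\cos\beta\,\partial_sv+\gamma v$, or $B^*v=v$ on a
Dirichlet side. Here $\partial_s$ is the counterclockwise derivative, as in
(1.3). If $\rho>0$ is an exponent, then $r^{-\rho}\sin(\rho\varphi+\beta_+)$
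solves the model problem for $B^*$. By (K2) we can add to it finitely many
blocks of degrees $1-\rho,2-\rho,\dots$, so that $\Delta-4\lambda$ and $B^*$
applied to the sum are bounded, and so that the sum vanishes on the Dirichlet
sides. Multiply the sum by a radial cut-off function equal to $1$ near the
vertex, and call the result $v_\rho$.

Let $v$ be a linear combination of such functions. Apply Green's second identity
to $q=q_h$ and $v$ in $D\cap\{r>\eps\}$. On a side with $\beta\ne0$ we use
\[
\sin\beta\,(v\,\partial_nq-q\,\partial_nv)
=v\,Bq-q\,B^*v-\cos\beta\,\partial_s(qv).
\]
The terms which remain on the arc $r=\eps$ have the form
\[
I_\eps(q,v)=\int_0^\theta(v\,r\partial_rq-q\,r\partial_rv)\big|_{r=\eps}\,d\varphi
+C_+(qv)(\eps,0)+C_-(qv)(\eps,\theta),
\]
with constants $C_\pm$. The other terms converge as $\eps\to0$. Hence
$I(h,v)=\lim I_\eps(q_h,v)$ exists for every $h\in C_c^\infty(S)$, and
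\[
\Bigl|\int_Sh\,\tilde v\,ds-I(h,v)\Bigr|\le C_v\max|q_h|. \tag{5.3}
\]
Here $\tilde v=v/\sin\beta$, or $\tilde v=-\partial_nv$ if $S$ is a Dirichlet
side. Put $\iota=0$ in the first case and $\iota=1$ in the second. The leading
block shows that $\tilde v_\rho$ is asymptotic to a nonzero multiple of
$s^{-\rho-\iota}$ as $s\to0$.

\subsection{The Contradiction}

Choose $d+2$ distinct positive exponents $\rho_i$. If $\pi/\theta$ is not an
integer, choose them all to be non-integers. This is possible because two
consecutive exponents in the progression (2.2) cannot then both be integers. Now
fix $M$ larger than all the $\rho_i$.

Let $h\in Z_0$. By (5.2), $I(h,v_{\rho_i})$ is the limit of
$I_\eps(u_h,v_{\rho_i})$. The latter is a finite sum of terms
$\eps^{j-\rho_i}\log^l\eps$ with integers $j,l\ge0$, and its limit must be its
constant term. There are two cases.
\begin{itemize}
\item If $\pi/\theta$ is not an integer, there is no constant term, so
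$I(h,v_{\rho_i})=0$.
\item If $\theta=\pi/N$, then (1.6) fails. The constant term is linear in $u_h$,
and by Proposition 3.1 the $u_h$ lie in a space of dimension at most one.
\end{itemize}
In both cases the map $h\mapsto(I(h,v_{\rho_i}))_{i=1}^{d+2}$ has rank at most
$1$ on $Z_0$, hence at most $d+1$ on $Z$. So some nontrivial combination $v$ of
the $v_{\rho_i}$ satisfies $I(h,v)=0$ for all $h\in Z$. Let $\rho$ be the
largest exponent which occurs in $v$.

Take $\psi\in C_c^\infty(1,2)$ with $\psi\ge0$ and $\psi\not\equiv0$, and put
$h=P_m^{M+1}[\psi(s/\eps)]$. Let $e$ be the order of $P_m^{M+1}$. As $\eps\to0$,
\[
\int_Sh\,\tilde v\,ds\sim c\,\eps^{1-\iota-e-\rho}
\int_1^2s^{-\rho-\iota}\psi^{(e)}(s)\,ds,\qquad c\ne0 .
\]
The last integral is positive, as $e$ integrations by parts show. On the other
hand, the datum $f$ which corresponds to $h$ is a bump of width $\eps$ and
height $O(\eps^{-e-\iota})$, at distance of order $\eps$ from the vertex. By
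(2.3) and scaling,
\[
\max|q_h|\le C\|f\|_{Y_\delta}=O(\eps^{1-\iota-e-\delta}).
\]
Since $\rho>\delta$ and $I(h,v)=0$, this contradicts (5.3). We have proved the
following, which completes the proof of the Theorem.

\paragraph{Proposition 5.1.}
\emph{Let the problem be well posed. If an endpoint of $S$ is diffracting, then
the kernel $K$ of $S$ has no representation (1.5).}

\section{Conclusion}

The inhomogeneous Robin problem in the equilateral triangle was solved by Shanin
[14]. The conditions (1.7), and their derivation from the products $Q_\pm$, are
due to Dassios and Fokas [3]. Antipov and Fokas [1] found algebraic conditions
under which the Riemann--Hilbert problem for a semi-strip can be solved, and
they observed non-uniqueness for certain coefficients. Eigenvalues of the
equilateral triangle were studied by McCartin [12] and by Fokas and Kalimeris
[6]. The same four polygons appear in McCartin's classification of trigonometric
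eigenfunctions [13]. They appear again in Whitton's recent theorem [16] that no
other polygon has a Dirichlet ground state smooth up to the corners. Whitton
also uses corner singularities to discuss the limitations of the unified
transform for eigenvalue problems.

Several of our tools are known. The functions (4.3) are Bethe ansatz sums, of
the kind used for Robin eigenfunctions in the fundamental domains of reflection
groups by Gutkin and Sutherland and by Emsiz, Opdam and Stokman (see [4]). The
relation $(R_-R_+)^N=1$ is the usual consistency condition of that ansatz. The
number $\alpha$ is the parameter of Varadhan and Williams [15], and index
computations like the one in Section 2 go back to Grisvard [7].

Our contributions are the necessity of (1.6) and the formula (4.9) for all
non-diffracting problems. Corner terms were listed as an open problem in [3].
The values at the free vertices turn out to be additional data, and the others
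are given by (4.9). It was also suggested in [3], following Lam\'e, that mixed
problems require integrals in place of series. In the sense of (1.5), integrals
give nothing more: if the map has a closed form on every side, it has one given
by series.

The place of the finite rank terms in (1.5) matters. Suppose that all angles are
multiples of $\pi/N_0$, that $S$ lies on the real axis, and that the
coefficients are arbitrary. On solutions of (1.2), the operator
$L=\partial_z^{N_0}+\partial_{\bar z}^{N_0}$ acts along each side as
$\pm C_{N_0}(\partial_s)$. So $Lq_h-q_{C_{N_0}(\partial)h}$ satisfies (1.2) and
the homogeneous conditions (1.3), with singularities of bounded order. By (K1)
it lies in a finite dimensional space. Hence $PK$ \emph{always} has finite rank,
with $P$ as in Proposition 4.1. This is the mechanism of the embedding formulae
of Craster and Shanin [2]. Proposition 5.1 shows that at a diffracting vertex
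this remainder cannot be removed by a finite rank change of $K$.

Proposition 5.1 concerns formulae of Fourier type. It does not exclude conformal
mapping when $\lambda=\gamma_j=0$, nor the iterated integrals which arise from
the factorization of a Riemann--Hilbert problem. We leave two questions open.

1. For which diffracting coefficients can the matrix Riemann--Hilbert problem be
reduced to scalar problems?

2. For which non-diffracting coefficients is $\Pi=0$, as in Example 2?

\end{document}
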